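\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}

\title{Structure-preserving parametric finite element methods for geometric
flows without restriction on the anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The structure-preserving parametric finite element method (SP-PFEM) of Bao and
Li for anisotropic surface diffusion of curves is energy stable when the surface
energy satisfies $3\gamma(n)>\gamma(-n)$. We determine what happens without this
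condition. For every positive $\gamma\in C^{1,1}$, and for both curves and
surfaces, we construct a method that needs one uniquely solvable linear system
per step, conserves the enclosed volume exactly, and dissipates the original
energy for every mesh and time step. The nonlinear SP-PFEM also extends to all
such $\gamma$, and we prove that it has a solution when sufficiently stabilized.
A variational version covers all positive continuous $\gamma$, including
crystalline ones. Conversely, for curves we prove that a scheme of this type is
energy stable only if its local energy estimate holds. Hence the minimal
stabilizing function of Bao and Li is the exact stability threshold of their
scheme, and no stabilizing function makes that scheme stable once
$\gamma(-n)>3\gamma(n)$ for some $n$.
\end{abstract}

\section{Introduction}

The energy of a crystalline interface depends on its orientation, and this
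dependence shapes grain growth, faceting and the dewetting of solid films. Let
$\Gamma\subset\R^d$ be a closed curve ($d=2$) or surface ($d=3$) with outward
unit normal $n$, and let $\gamma:\Sp^{d-1}\to(0,\infty)$ be the surface energy
density. The free energy is
\[
 W(\Gamma)=\int_\Gamma\gamma(n),
\]
and its first variation $\mu$ is the weighted curvature. With $\bar\mu$ the mean
of $\mu$ over $\Gamma$, we consider the normal velocities
\begin{equation}\label{flows}
 V_n=\begin{cases}
 \Delta_\Gamma\mu,&\text{anisotropic surface diffusion},\\
 -\mu+\bar\mu,&\text{volume-conserved anisotropic curvature flow},\\
 -\mu,&\text{anisotropic curvature flow}.
 \end{cases}
\end{equation}
All three flows decrease $W$, and the first two keep the enclosed volume (area,
if $d=2$) constant. A discretization is called structure-preserving if it has
these properties for all meshes and time steps.

Energy-stable parametric finite element methods with tangential motion go back
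to Barrett, Garcke and N\"urnberg \cite{BGN07,BGN20}. Bao and Zhao \cite{BZ}
obtained exact volume conservation by averaging the normal over a time step.
Bao, Jiang and Li \cite{BJL} treated even anisotropies by means of a surface
energy matrix containing a stabilizing function $k(n)$. Our starting point is the
theorem of Bao and Li \cite{BL}. For $d=2$, their scheme with the matrix $G_k$ in
\eqref{Gk} below is structure-preserving if
\begin{equation}\label{BLcond}
 \gamma\in C^2,\qquad 3\gamma(n)>\gamma(-n),\qquad k(n)\ge k_0(n)
 \qquad\text{for all }n,
\end{equation}
where $k_0$ is their minimal stabilizing function. The equality case
$3\gamma(n)=\gamma(-n)$ was studied in \cite{ZLY} and settled, with a symmetric
matrix, in \cite{LYZ,BLYZ}. For $d=3$ the known condition is
$2\gamma(n)>\gamma(-n)$ \cite{BL3}. Recently Jiang, Su and Zhang \cite{JSZ}
reached every positive $\gamma\in C^2$ for the second-order flows of planar
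curves, using a different scheme based on minimizing movements.

These results leave three questions.
The first is whether surface diffusion, of curves and of surfaces, admits a
structure-preserving method for every anisotropy.
The second concerns solvability. The methods known to us that preserve both the
volume and the decay of the original energy are nonlinear, even for
$\gamma\equiv1$ (e.g.\ \cite{BZ,GJSZ,ZAF,BLW}), and unique solvability of the
anisotropic schemes is left open in \cite{BLYZ}.
The third is whether \eqref{BLcond} reflects the scheme or only its proof. The
inequality $3\gamma(n)\ge\gamma(-n)$ is known to be necessary for an estimate on
a single edge, the \emph{local energy estimate}, and it is called optimal within
that framework \cite{BL,LYZ,BLYZ}. However, the edges of a discrete solution
cannot move independently, and we know of no earlier proof that the energy
actually increases when this estimate fails.

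We answer these questions as follows.
\begin{itemize}
\item[(i)] One more stabilizing term makes the SP-PFEM structure-preserving for
every positive $\gamma\in C^{1,1}$ and $d=2,3$. With enough stabilization the
nonlinear system has a solution for every time step (Theorem~\ref{thmA}).
\item[(ii)] For the same $\gamma$ and $d$ there is a \emph{linear}, uniquely
solvable, structure-preserving method (Theorem~\ref{thmB}). A variational version
needs only continuity of $\gamma$ (Theorem~\ref{thmE}).
\item[(iii)] For $d=2$ the local energy estimate is \emph{equivalent} to energy
stability (Theorem~\ref{thmC}). This gives a converse to the theorem of
\cite{BL} and identifies the amount of stabilization needed in (i).
\end{itemize}

Several ingredients are borrowed. Stabilization by the gradient of the increment
was used for anisotropic flows of graphs in \cite{DD,DDE} and for parametric
anisotropic mean curvature flow in \cite{Pozzi}. Lemma~\ref{lem:scalar} is a
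convex splitting in the spirit of \cite{Eyre,JSZ}. Restoring the volume by a
dilation is a familiar device in geometry processing \cite{DMSB}, and
Lemma~\ref{lem:vol} is an inequality of Wente's type \cite{Wente}. The new point
in (ii) is that a stabilization independent of the mesh size and the time step
always pays for the energy that the dilation may add.

Section 2 presents the methods and the main results. Section 3 proves structure
preservation and solvability, and Section 4 proves the converse. Section 5 treats
the other two flows and non-smooth energies, and Section 6 concludes.

\section{The structure-preserving PFEMs for anisotropic surface diffusion}

\subsection{The geometric PDE}

Extend $\gamma$ to $\R^d$ as a positively one-homogeneous function, and let
$\gamma_{\min}$ and $\gamma_{\max}$ be its extreme values on $\Sp^{d-1}$. Except
in Section~\ref{sec:rough}, we assume $\gamma\in C^1(\R^d\setminus\{0\})$. The
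Cahn--Hoffman vector $\xi(n)=\nabla\gamma(n)$ satisfies $\xi\cdot n=\gamma(n)$.
Writing $\nabla$ for the surface gradient from now on, surface diffusion has the
weak form (see \cite{BL3})
\[
 \int_\Gamma (n\cdot\partial_tX)\,\varphi+\int_\Gamma\nabla\mu\cdot\nabla\varphi=0,
 \qquad
 \int_\Gamma\mu\,n\cdot\omega=\int_\Gamma(\gamma(n)I-n\xi^T):\nabla\omega .
\]

Our only further assumption on $\gamma$ is one of regularity: for some
$\Lambda>0$,
\begin{equation}\label{R}
 \gamma(p)\le\xi(n)\cdot p+\Lambda\,(|p|-n\cdot p),
 \qquad n\in\Sp^{d-1},\ p\in\R^d .
\end{equation}
Equivalently, $\Lambda|p|-\gamma(p)$ is convex. Every
$\gamma\in C^{1,1}(\Sp^{d-1})$ satisfies \eqref{R}, by Taylor's formula and the
identity $|p-n|^2=2(1-n\cdot p)$ for unit $p$. If $\gamma\in C^2$, one may take
for $\Lambda$ the largest eigenvalue of the Hessian of $\gamma$ on $\Sp^{d-1}$.
Neither convexity of $\gamma$ nor any relation between $\gamma(n)$ and
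$\gamma(-n)$ is assumed.

\subsection{The discretization in space}

Let $\Gamma$ be a connected, closed, oriented polygon or triangulated surface
with non-degenerate elements. Self-intersections are allowed. Let $X$ be its
position vector, $\K$ the space of continuous piecewise linear functions on it,
$(\cdot,\cdot)^h$ the mass-lumped inner product, and $\|\cdot\|$ the norm of
$L^2(\Gamma)$. Mass lumping is exact for integrands that are linear on each
element.

On each element choose orthonormal tangents with $t_1=n^\perp$ if $d=2$, where
$\perp$ is the clockwise rotation by $\pi/2$, and $t_1\times t_2=n$ if $d=3$. For
$Y\in\K^d$ we have $\nabla Y=\sum_i\partial_{t_i}Y\,t_i^T$, and we set
\[
 N(Y)=-(\partial_{t_1}Y)^\perp\quad(d=2),\qquad
 N(Y)=\partial_{t_1}Y\times\partial_{t_2}Y\quad(d=3).
\]
The energy, size and signed volume of $Y(\Gamma)$ are
\[
 W(Y)=\int_\Gamma\gamma(N(Y)),\qquad S(Y)=\int_\Gamma|N(Y)|,\qquad
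 V(Y)=\frac1d\int_\Gamma Y\cdot N(Y).
\]
The function $V$ is a translation-invariant homogeneous polynomial of degree $d$,
and (see \cite{BZ,BGN20})
\begin{equation}\label{dV}
 DV(Y)[\omega]=\int_\Gamma N(Y)\cdot\omega,\qquad
 V(AY)=\det A\;V(Y)\quad(A\in\R^{d\times d}).
\end{equation}
We call $\Gamma$ a \emph{mesh} if $V(X)>0$. Its isoperimetric quotient is
\[
 q=c_d\,\frac{S(X)^{d/(d-1)}}{V(X)},\qquad c_2=\frac1{4\pi},\quad
 c_3=\frac1{6\sqrt\pi}.
\]
The mesh at step $m$ is $\Gamma^m$, with energy $W^m$ and volume $V^m$. Put
\[
 q_0=c_d\,(W^0/\gamma_{\min})^{d/(d-1)}/V^0 .
\]
Then $q(\Gamma^m)\le q_0$ whenever $W^m\le W^0$ and $V^m=V^0$.

\subsection{A structure-preserving PFEM}

A \emph{stabilizing matrix} is a continuous map
$B:\Sp^{d-1}\to\R^{d\times d}$ with $B(n)v\cdot v>0$ for $v\ne0$. Let $\tau>0$ be
the time step, write $\Gamma=\Gamma^m$, and put
$\A(\mu,\varphi)=\int_\Gamma\nabla\mu\cdot\nabla\varphi$. For a piecewise
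constant vector field $\hat n$, consider the following system for
$(u,\mu)\in\K^d\times\K$:
\begin{subequations}\label{sys}
\begin{align}
 (\hat n\cdot u,\varphi)^h+\tau\A(\mu,\varphi)&=0
 &&\forall\varphi\in\K,\label{sys1}\\
 (\mu\hat n,\omega)^h&=\int_\Gamma\bigl(\gamma(n)I-n\xi^T+B(n)\nabla u\bigr):\nabla\omega
 &&\forall\omega\in\K^d.\label{sys2}
\end{align}
\end{subequations}
The \emph{SP-PFEM} is \eqref{sys} with the averaged normal of \cite{BZ},
\begin{equation}\label{nhalf}
 \hat n=n^{m+1/2}(u):=\int_0^1N(X+su)\,ds,\qquad X^{m+1}=X+u .
\end{equation}
A \emph{surface energy matrix} is a matrix with $B\nabla X=\gamma I-n\xi^T$. For
such $B$, the right side of \eqref{sys2} equals
$\int_\Gamma B\nabla X^{m+1}:\nabla\omega$. In particular, the choice
\begin{equation}\label{Gk}
 B=G_k=\gamma(n)I-n\xi^T+\xi n^T+k(n)\,nn^T,\qquad k\ge0,
\end{equation}
gives exactly the schemes of \cite{BL} ($d=2$) and \cite{BL3} ($d=3$). We shall
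not require $B$ to be a surface energy matrix. For any $B$, the term $B\nabla u$
is formally of order $\tau$.

We call $B$ \emph{admissible} if it satisfies the local energy estimate
\begin{equation}\label{LE}
 \gamma(p)\le\gamma(n)+\bigl(\gamma(n)I-n\xi^T+B(n)U\bigr):U
\end{equation}
for all $n$ and all $U=\sum_iv_it_i^T$ with $v_i\in\R^d$. Here
$p=-(t_1+v_1)^\perp$ if $d=2$, and $p=(t_1+v_1)\times(t_2+v_2)$ if $d=3$.

\subsection{A linear structure-preserving PFEM}

Given $\theta>0$, one step of the \emph{linear SP-PFEM} has two parts.
\begin{itemize}
\item[(L1)] Solve \eqref{sys} with $\hat n=n$ and with $B+\theta I$ in place of $B$.
\item[(L2)] With $z$ the mean of the vertices of $X+u$, set
\[
 X^{m+1}=z+\lambda\,(X+u-z),\qquad \lambda=\bigl(V^m/V(X+u)\bigr)^{1/d}.
\]
\end{itemize}

\subsection{Main results}

Statements about step $m$ are understood for as long as $\Gamma^m$ has
non-degenerate elements. For the linear method this can be ensured at every step.

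\begin{theorem}[structure-preserving]\label{thmA}
Let $d\in\{2,3\}$ and let $\gamma$ satisfy \eqref{R}.
\begin{itemize}
\item[(i)] The matrix $B=\sigma I$ is admissible for every
$\sigma\ge(d-1)\Lambda/2$. If $d=2$, then $B=G_k+\sigma I$ is admissible whenever
the continuous functions $\sigma\ge0$ and $k$ satisfy
\begin{equation}\label{sigk}
 4\sigma(n)>\gamma(-n)-3\gamma(n),\qquad
 k(n)\ge\frac{9\Lambda^2}{3\gamma(n)-\gamma(-n)+4\sigma(n)} .
\end{equation}
\item[(ii)] If $B$ is admissible, then for all $\tau>0$ every solution of the
SP-PFEM satisfies
\[
 V^{m+1}=V^0,\qquad W^{m+1}+\tau\A(\mu,\mu)\le W^m .
\]
\item[(iii)] If $B$ is admissible and $\theta\ge16q_0^2\gamma_{\max}$, then the
SP-PFEM with matrix $B+\theta I$ has a solution at each step, for all $\tau>0$.
\end{itemize}
\end{theorem}

Under \eqref{BLcond} one can take $\sigma=0$ in \eqref{sigk}, which gives the
scheme of \cite{BL} with an explicit stabilizing function.

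\begin{theorem}[linear and structure-preserving]\label{thmB}
Let $d\in\{2,3\}$, let $B$ be admissible, and let $\theta\ge2q_0\gamma_{\max}$.
For instance, $B=\frac{d-1}2\Lambda I$ will do for any $\gamma$ satisfying
\eqref{R}. Then for all $\tau>0$ the system in {\rm(L1)} has exactly one
solution, $V(X+u)>0$, and
\begin{equation}\label{linres}
 V^{m+1}=V^0,\qquad
 W^{m+1}+\tau\A(\mu,\mu)+\frac\theta8\|\nabla u\|^2\le W^m,\qquad
 |\lambda^{-d}-1|\le\frac{\theta\|\nabla u\|^2}{W^m}.
\end{equation}
The parameter $\theta$ may vary from step to step. Given $\Gamma^m$, the elements
of $\Gamma^{m+1}$ are non-degenerate for all but finitely many values of $\theta$.
\end{theorem}

The bound on $\theta$ involves only $\gamma$, $W^0$ and $V^0$. The last estimate
in \eqref{linres} shows that the dilation is a correction of second order in the
increment.

For $d=2$ and fixed $\tau$, call the SP-PFEM \emph{energy stable} if $W^1\le W^0$
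for every simple polygon $\Gamma^0$ and every solution of the first step.

\begin{theorem}[necessity of the local energy estimate]\label{thmC}
Let $d=2$, and let $B$ be a stabilizing matrix that is not admissible. For every
$\tau>0$ there are a simple polygon $\Gamma^0$ and a solution of the SP-PFEM with
$W^1>W^0$. The same holds for the semi-implicit scheme $\hat n=n$,
$X^{m+1}=X+u$, whose solution is unique.
\end{theorem}

Recall from \cite{BL} that $k_0(n)\in[0,\infty]$ is the infimum of all
$\alpha\ge0$ such that $P_\alpha\ge Q$ for every $n'\in\Sp^1$, where
\[
 P_\alpha=2\sqrt{\gamma(n)\bigl(\gamma(n)+\alpha(n'\cdot n^\perp)^2\bigr)},\qquad
 Q=\gamma(n')+2\gamma(n)\,n\cdot n'-\xi(n)\cdot n'.
\]

\begin{corollary}\label{cor}
Let $d=2$ and $\tau>0$.
\begin{itemize}
\item[(i)] For continuous $k\ge0$, the scheme with $B=G_k$ is energy stable if
and only if $k\ge k_0$.
\item[(ii)] Energy stability implies
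$4B(n)n^\perp\cdot n^\perp\ge\gamma(n)+\gamma(-n)$ for all $n$. For a surface
energy matrix this reads $3\gamma(n)\ge\gamma(-n)$. For $G_k+\sigma I$ it reads
$4\sigma(n)\ge\gamma(-n)-3\gamma(n)$, so the threshold for $\sigma$ in
\eqref{sigk} is sharp.
\item[(iii)] Some stabilizing matrix gives an energy stable scheme if and only if
\eqref{R} holds for some $\Lambda$.
\end{itemize}
\end{corollary}

\begin{remark}
Consider the three-fold energy $\gamma=1+\beta\cos3\psi$, where $\psi$ is the
angle of $n$ and $\frac12<|\beta|<1$. The scheme of \cite{BL} can increase the
energy, whichever continuous $k\ge0$ is used. Theorems \ref{thmA} and \ref{thmB}
apply with $\Lambda=1+8|\beta|$.
\end{remark}

\section{Energy dissipation and solvability}

\subsection{Existence of admissible matrices}

By \eqref{R} and $\gamma\ge0$ we have $(\Lambda n-\xi)\cdot p\le\Lambda|p|$ for
all $p$. Hence
\begin{equation}\label{xibound}
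 |\xi(n)-\Lambda n|\le\Lambda .
\end{equation}
The following two lemmas prove Theorem~\ref{thmA}(i).

\begin{lemma}\label{lem:scalar}
Under \eqref{R}, $B=\sigma I$ is admissible for $\sigma\ge(d-1)\Lambda/2$.
\end{lemma}

\begin{proof}
Expand the vector in \eqref{LE} as $p=n+p_1+p_2$. Here
$p_1=(\operatorname{tr}U)n-U^Tn$, while $p_2=0$ if $d=2$ and $p_2=v_1\times v_2$
if $d=3$. Then
\[
 \xi\cdot p_1=(\gamma I-n\xi^T):U,\qquad
 n\cdot p=1+\operatorname{tr}U+n\cdot p_2,\qquad |p_2|\le\tfrac{d-2}2|U|^2 .
\]
The inequality $ab\le(a^2+b^2)/2$ gives
$|p|\le1+\operatorname{tr}U+\frac12|U|^2$ in both dimensions. Therefore \eqref{R}
and \eqref{xibound} yield
\[
 \gamma(p)-\gamma(n)-\xi\cdot p_1
 \le(\xi-\Lambda n)\cdot p_2+\tfrac\Lambda2|U|^2
 \le\tfrac{d-1}2\Lambda|U|^2. \qedhere
\]
\end{proof}

For $d=2$ write $p=xn+yn^\perp$. With $B=G_k+\sigma I$ and
$\beta=\gamma(n)+\sigma(n)$, the estimate \eqref{LE} becomes
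\begin{equation}\label{LE2}
 \Psi:=\gamma(p)-\xi(n)\cdot p\le\beta(x-1)^2+(\beta+k)y^2 .
\end{equation}

\begin{lemma}
Under \eqref{R} and \eqref{sigk}, inequality \eqref{LE2} holds.
\end{lemma}

\begin{proof}
Let $\gamma_+=\gamma(n)+\gamma(-n)$ and $\epsilon=\beta-\gamma_+/4$. By
\eqref{sigk}, $\epsilon>0$ and $k\ge9\Lambda^2/(4\epsilon)\ge\Lambda^2/\beta$.

If $x\ge\frac12$, then $\Psi\le\Lambda(|p|-x)\le\Lambda y^2\le(\beta+k)y^2$.

If $0\le x\le\frac12$, then
$\Psi\le\Lambda|y|\le\beta/4+\Lambda^2y^2/\beta\le\beta(x-1)^2+ky^2$.

If $x\le0$, apply \eqref{R} at $-n$. Since $|\xi(\pm n)\cdot n^\perp|\le\Lambda$
by \eqref{xibound},
\[
 \Psi\le(\xi(-n)-\xi(n))\cdot p+\Lambda(|p|+x)\le\gamma_+|x|+3\Lambda|y| .
\]
Now $\gamma_+|x|\le\frac{\gamma_+}4(x-1)^2$. Also
$3\Lambda|y|\le\epsilon(x-1)^2+ky^2$, because $(x-1)^2\ge1$. Adding these bounds
gives \eqref{LE2}.
\end{proof}

\subsection{One time step}

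From now on $W$, $S$ and $V$ without argument refer to $X$.

\begin{lemma}\label{lem:step}
Let $\hat n$ be piecewise constant, and consider \eqref{sys} with matrix
$B+\theta I$, where $\theta\ge0$.
\begin{itemize}
\item[(a)] If $B$ is admissible, every solution satisfies
\[
 \int_\Gamma\hat n\cdot u=0,\qquad
 W(X+u)+\theta\|\nabla u\|^2+\tau\A(\mu,\mu)\le W .
\]
\item[(b)] The linear system with fixed $\hat n$ is uniquely solvable if
\begin{equation}\label{nondeg}
 \int_\Gamma(c\cdot\hat n)(c\cdot X)\neq0\qquad\text{for all }c\in\Sp^{d-1}.
\end{equation}
For $\hat n=n$ this integral equals $V$, so \eqref{nondeg} holds on every mesh.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim is \eqref{sys1} with $\varphi=1$. Testing with $\varphi=\mu$
and $\omega=u$ gives
\[
 \int_\Gamma(\gamma I-n\xi^T+B\nabla u):\nabla u+\theta\|\nabla u\|^2
 =-\tau\A(\mu,\mu).
\]
By \eqref{LE}, the integral is at least $W(X+u)-W$.

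(b) For the homogeneous system the same test shows that $u$ and $\mu$ are
constant. If $u\ne0$, then $\varphi=u\cdot X$ contradicts \eqref{nondeg}. Taking
$\omega=cc^TX$ gives $\mu=0$. Finally, \eqref{dV} shows that
\[
 \int_\Gamma(c\cdot n)(c\cdot X)=DV(X)[cc^TX]
 =\frac{d}{ds}\Big|_{s=0}\det(I+scc^T)\,V=V. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(ii)]
By \eqref{dV} and \eqref{nhalf}, $V(X+u)-V=\int_\Gamma n^{m+1/2}(u)\cdot u$.
Both claims now follow from Lemma~\ref{lem:step}(a) with $\theta=0$.
\end{proof}

\subsection{Control of the volume}

Let $\V$ be the symmetric $d$-linear form with $\V(Y,\dots,Y)=V(Y)$. Put
$\rho(Y)=\|\nabla Y\|/\|\nabla X\|$, and note that $\|\nabla X\|^2=(d-1)S$.

\begin{lemma}\label{lem:vol}
We have $q\ge1$ and $|\V(Y_1,\dots,Y_d)|\le qV\rho(Y_1)\cdots\rho(Y_d)$ for all
$Y_i\in\K^d$.
\end{lemma}

\begin{proof}
The winding number $\varpi$ of $Y(\Gamma)$ is an integer-valued function on
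$\R^d$ with compact support. Its integral is $V(Y)$, and its total variation
$|D\varpi|(\R^d)$ is at most $S(Y)$. The sharp Sobolev inequality \cite{FF} gives
\[
 |V(Y)|\le\int_{\R^d}|\varpi|^{d/(d-1)}
 \le c_d\,|D\varpi|(\R^d)^{d/(d-1)}\le c_d\,S(Y)^{d/(d-1)} .
\]
Taking $Y=X$ shows $q\ge1$. Moreover $S(Y)\le S\rho(Y)^{d-1}$. This follows from
the Cauchy--Schwarz inequality if $d=2$, and from
$|N(Y)|\le\frac12|\nabla Y|^2$ if $d=3$. Thus $|V(Y)|\le qV\rho(Y)^d$.

By Banach's theorem \cite{Banach}, a symmetric multilinear form on a real Hilbert
space has the same norm as its restriction to the diagonal. We apply it to $\K^d$
modulo constants, with the norm $\rho$.
\end{proof}

\begin{lemma}[dilation]\label{lem:dil}
Let $\theta\ge2q\gamma_{\max}$ and $D\ge0$. Suppose that $u\in\K^d$ satisfies
\[
 \int_\Gamma n\cdot u=0,\qquad W(X+u)+\theta\|\nabla u\|^2+D\le W .
\]
Then $V(X+u)>0$, and $\lambda=(V/V(X+u))^{1/d}$ satisfies
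\[
 \lambda^{d-1}W(X+u)+\frac\theta8\|\nabla u\|^2+D\le W,\qquad
 |\lambda^{-d}-1|\le\frac{\theta\|\nabla u\|^2}{W}.
\]
\end{lemma}

\begin{proof}
Let $x=\theta\|\nabla u\|^2/W\in[0,1]$ and $\rho=\rho(u)$. Since
$W\le\gamma_{\max}S$, we have $x\ge2(d-1)q\rho^2$. In particular $\rho\le\frac12$
if $d=3$. In the expansion of $V(X+u)$ the term linear in $u$ vanishes by
\eqref{dV}. Lemma~\ref{lem:vol} bounds the remaining terms:
\[
 \Bigl|\frac{V(X+u)}V-1\Bigr|\le
 \begin{cases}
 q\rho^2\le\frac12x,&d=2,\\
 q(3\rho^2+\rho^3)\le\frac78x,&d=3.
 \end{cases}
\]
Hence $V(X+u)>0$, $|\lambda^{-d}-1|\le x$ and
$\lambda^{d-1}\le(1-\frac78x)^{-1}$. Using $1-x\le(1-\frac18x)(1-\frac78x)$, we
conclude that
\[
 \lambda^{d-1}W(X+u)\le\frac{(1-x)W-D}{1-\frac78x}
 \le\Bigl(1-\frac x8\Bigr)W-D. \qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thmB} and Theorem \ref{thmA}(iii)}

\begin{proof}[Proof of Theorem~\ref{thmB}]
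Suppose inductively that $W^m\le W^0$ and $V^m=V^0$, so that $q\le q_0$.
Lemma~\ref{lem:step} gives unique solvability and the hypotheses of
Lemma~\ref{lem:dil} with $D=\tau\A(\mu,\mu)$. The dilation (L2) multiplies the
volume by $\lambda^d$ and the energy by $\lambda^{d-1}$. This proves
\eqref{linres} and closes the induction.

By Cramer's rule, $u$ is a rational function of $\theta$, and
$\|\nabla u\|^2\le W/\theta$. On each element, $|N(X+u)|^2$ is therefore a
rational function of $\theta$ that tends to $1$ as $\theta\to\infty$. Such a
function has finitely many zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(iii)]
The matrix $B+\theta I$ is admissible, so $q\le q_0$ by part (ii). Consider the
compact convex set
\[
 \mathcal B=\Bigl\{y\in\K^d:\ \int_\Gamma y=0,\ \rho(y)\le\frac1{4q}\Bigr\}.
\]
For $y\in\mathcal B$ and $c\in\Sp^{d-1}$, \eqref{dV} gives
\[
 \int_\Gamma\bigl(c\cdot n^{m+1/2}(y)\bigr)(c\cdot X)
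 =d\int_0^1\V(X+sy,\dots,X+sy,cc^TX)\,ds .
\]
This equals $V$ when $y=0$, and $\rho(cc^TX)\le1$. By Lemma~\ref{lem:vol} it
differs from $V$ by at most
\[
 qV\int_0^1d\,\bigl((1+s\rho(y))^{d-1}-1\bigr)\,ds
 \le qV\bigl(3\rho(y)+\rho(y)^2\bigr)\le\tfrac{13}{16}V .
\]
Hence \eqref{nondeg} holds for $\hat n=n^{m+1/2}(y)$. The linear system has a
unique solution $u(y)$, which depends continuously on $y$. By
Lemma~\ref{lem:step}(a),
\[
 \rho(u(y))^2\le\frac{W}{\theta S}\le\frac{\gamma_{\max}}\theta\le\frac1{16q^2}.
\]
So the map sending $y$ to $u(y)$ minus its mean takes $\mathcal B$ into itself,
and it has a fixed point by Brouwer's theorem. Since $n^{m+1/2}$ is unchanged by
adding a constant to its argument, the fixed point yields a solution of the
SP-PFEM.
\end{proof}

\section{Necessity of the local energy estimate}

Throughout this section $d=2$. The idea is to place one edge that violates
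\eqref{LE} between two long zigzags. These absorb its displacement while creating
arbitrarily little numerical dissipation. We first build such a solution for
$\tau=0$ and then perturb it.

\subsection{The scheme in nodal form}

For an edge vector $h\ne0$ and an increment $v\in\R^2$, put
\[
 \phi(h)=\gamma(-h^\perp),\qquad g(h)=\nabla\phi(h),\qquad
 F(h,v)=g(h)+\frac{B(h)v}{|h|},
\]
where $B(h)$ stands for $B(-h^\perp/|h|)$. By homogeneity, \eqref{LE} says that
\begin{equation}\label{LEh}
 \phi(h+v)-\phi(h)\le F(h,v)\cdot v\qquad\text{for all }h\ne0,\ v\in\R^2 .
\end{equation}
Let edge $j$ run from node $j-1$ to node $j$, with edge vector $h_j=\ell_jt_j$
and $|t_j|=1$. Set
\[
 v_j=u_j-u_{j-1},\quad F_j=F(h_j,v_j),\quad
 T_i=h_i+h_{i+1}+\eta\,(v_i+v_{i+1}),\quad \nu_i=-\tfrac12T_i^\perp .
\]
Here $\eta=\frac12$ for the SP-PFEM and $\eta=0$ for the semi-implicit scheme.
Testing with the nodal basis functions $\varphi_i$ turns \eqref{sys} into
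\[
 \nu_i\cdot u_i=-\tau\A(\mu,\varphi_i),\qquad \mu_i\nu_i=F_i-F_{i+1}.
\]
Keep the directions $t_j$ fixed, and suppose that all $T_i\ne0$. Then
$\mu_i=(F_i-F_{i+1})\cdot\nu_i/|\nu_i|^2$ is a smooth function of $(\ell,u)$. A
closed polygon together with a solution on it is thus a solution $(\ell,u)$ of
\begin{equation}\label{nodal}
 H_i:=\nu_i\cdot u_i=-\tau\A(\mu,\varphi_i),\qquad
 E_i:=(F_i-F_{i+1})\cdot T_i=0,\qquad
 C:=\sum_j\ell_jt_j=0 .
\end{equation}

\subsection{Chords of the Wulff shape}

The set $K=\{x\in\R^2:\ x\cdot h\le\phi(h)\text{ for all }h\}$ is the Wulff shape
up to a rotation. It is compact and convex, and $0$ is an interior point. A point
of $\partial K$ is \emph{regular} if it has only one outer unit normal. Positive
multiples of that normal are called \emph{regular directions}. All but countably
many boundary points are regular.

\begin{lemma}\label{lem:K}
The set $K$ is strictly convex. If $p$ is a regular direction at $x\in\partial K$,
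then $g(p)=x$, and $g(p)\cdot h<\phi(h)$ unless $h$ is a nonnegative multiple of
$p$.
\end{lemma}

\begin{proof}
For $x\in\partial K$ there is, by compactness, a unit vector $p$ with
$x\cdot p=\phi(p)$. Any such $p$ is an outer normal at $x$. It also minimizes
$h\mapsto\phi(h)-x\cdot h$, so $g(p)=x$. This proves the second assertion. If $x$
were an inner point of a segment in $\partial K$, every point $y$ of the segment
would satisfy $y\cdot p=\phi(p)$. Then $y=g(p)$ for all these $y$, which is
absurd.
\end{proof}

In particular, non-parallel regular directions $p,p'$ satisfy
\begin{equation}\label{corner}
 (g(p)-g(p'))\cdot p>0>(g(p)-g(p'))\cdot p' .
\end{equation}

\begin{lemma}\label{lem:chord}
Suppose that $B$ is not admissible. Then there are $e\neq0$ and $v\ne-e$ such
that, with $F_0=F(e,v)$ and $\bar e=e+\eta v$,
\begin{equation}\label{viol}
 \phi(e+v)-\phi(e)-F_0\cdot v>0,
\end{equation}
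and the following holds. There are a linear functional $\chi$ with $\chi(e)>0$
and infinitely many pairwise non-parallel unit vectors $w$, not parallel to $v$,
each of which admits regular directions $a,b$ such that
\begin{itemize}
\item[(a)] $g(a)\ne g(b)$ and $g(a)\cdot w=g(b)\cdot w=F_0\cdot w$;
\item[(b)] $\chi(a)>0$ and $\chi(b)>0$, and neither $a$ nor $b$ is parallel to $w$;
\item[(c)] $a+b$ and $\bar e+b$ are nonzero multiples of $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $e,v$ violating \eqref{LEh}. Let $x^\pm$ be the points of $K$ with outer
normals $\pm e$. Condition \eqref{viol} is open, and $v\mapsto F(e,v)$ is an
affine bijection. So we may assume that $e+v\ne0$, that $\bar e\ne0$, and that
$F_0$ lies neither on $\partial K$ nor on the line through $x^-$ and $x^+$.

We claim that there are a functional $\chi$ with $\chi(e)>0$ and an open interval
of lines through $F_0$ with this property: each line meets the interior of $K$,
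and $\chi$ is positive on all outer normals at its two points on $\partial K$. We
use that the set of outer unit normals depends upper semicontinuously on the
boundary point.

Suppose first that $F_0$ lies inside $K$. Take the chord through $F_0$ parallel
to $x^+-x^-$, and let $y$ be one of its ends. Let $z$ be the point of the open
segment $(x^-,x^+)$ with $z\cdot e=y\cdot e$. By strict convexity $z$ is an
interior point, so every outer normal $p$ at $y$ has $p\cdot(y-z)>0$. The vector
$y-z$ is a multiple of $e^\perp$, with the same sign for both ends of the chord.
Hence $\chi(h)=(\pm e^\perp+\epsilon e)\cdot h$, with that sign and small
$\epsilon>0$, works for this chord and for all nearby ones.

Suppose next that $F_0\notin K$. The two supporting lines through $F_0$ touch $K$
at different points, so one of them touches at some $y\ne x^-$. The normal cone
at $y$ is closed, convex and pointed, and it does not contain $-e$. Hence some
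$\chi$ is positive on $e$ and on all outer normals at $y$. Lines through $F_0$
that cut $K$ and are close to this supporting line meet $\partial K$ only near
$y$. The claim follows.

Write the lines as $\{x:(x-F_0)\cdot w=0\}$ with $|w|=1$. Discard those that
contain a non-regular point, the one through the point with outer normal
$-\bar e$, and those with $w$ parallel to $v$ or to $\bar e$. Only countably many
lines are discarded. On each remaining line, the outer normals at the two ends of
the chord have inner products of opposite strict signs with $w^\perp$. Label and
scale them so that
\[
 a\cdot w^\perp=-b\cdot w^\perp=\bar e\cdot w^\perp .
\]
Then (b) holds, (a) follows from Lemma~\ref{lem:K}, and $a+b$ and $\bar e+b$ are
multiples of $w$. The first is nonzero since $\chi(a+b)>0$. The second is nonzero
since $-\bar e$ is not an outer normal at $g(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

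Take two triples $(w_L,a_L,b_L)$ and $(w_R,a_R,b_R)$ from Lemma~\ref{lem:chord},
with $w_L$ and $w_R$ not parallel. Write $v=u_R-u_L$, where $u_L$ is a multiple
of $w_L$ and $u_R$ is a multiple of $w_R$. Both are nonzero, because $v$ is
parallel to neither direction.

\medskip\noindent\emph{Step 1: an arc that solves the equations for $\tau=0$.}
For either triple, let $f(s)=\phi(a+sw)-g(a)\cdot(a+sw)$. By
Lemma~\ref{lem:K}, $f(0)=0$ and $f(s)>0$ for $s\ne0$. So $f'$ takes both signs in
every neighbourhood of $0$. The equation $F(a+sw,\delta w)\cdot w=F_0\cdot w$ has
the solution
\[
 \delta(s)=-\frac{|a+sw|\,f'(s)}{B(a+sw)w\cdot w}.
\]
This function is continuous, vanishes at $0$, and takes both signs in every
neighbourhood of $0$. By the intermediate value theorem, for all large integers
$M$ there are vectors $a_L'\in a_L+\R w_L$ and $a_R'\in a_R+\R w_R$ with
\begin{equation}\label{flux}
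 F(a_L',u_L/M)\cdot w_L=F_0\cdot w_L,\qquad
 F(a_R',-u_R/M)\cdot w_R=F_0\cdot w_R,
\end{equation}
and $a_L'\to a_L$, $a_R'\to a_R$ as $M\to\infty$.

Form the arc with successive edge vectors
\[
 b_L,\,a_L',\,b_L,\dots,a_L',\,b_L,\quad e,\quad
 b_R,\,a_R',\,b_R,\dots,a_R',\,b_R,
\]
in which $a_L'$ and $a_R'$ occur $M$ times each. Give the edges the increments
$u_L/M$ on $a_L'$, $v$ on $e$, $-u_R/M$ on $a_R'$, and $0$ on $b_L$ and $b_R$.
Starting from $u=0$ at the first node, we obtain $u=u_L$ and $u=u_R$ at the two
ends of $e$, and $u=0$ at the last node.

Consider an inner node of the arc. Let $w=w_L$ if it comes before $e$, and
$w=w_R$ otherwise. Then $u_i$ is a multiple of $w$. By Lemma~\ref{lem:chord}(c),
$T_i$ is a nonzero multiple of $w$ when $M$ is large. By
Lemma~\ref{lem:chord}(a) and \eqref{flux}, $(F_i-F_{i+1})\cdot w=0$. Hence
$H_i=E_i=0$.

The displacement changes the energy of the arc by
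\[
 \phi(e+v)-\phi(e)+M\bigl(\phi(a_L'+u_L/M)-\phi(a_L')\bigr)
 +M\bigl(\phi(a_R'-u_R/M)-\phi(a_R')\bigr).
\]
As $M\to\infty$, the last two terms tend to
\[
 g(a_L)\cdot u_L-g(a_R)\cdot u_R=F_0\cdot(u_L-u_R)=-F_0\cdot v .
\]
By \eqref{viol}, the change is positive for large $M$. Fix such an $M$, so large
that also $g(a')\ne g(b)$ on both sides and $\chi$ is positive on every edge of
the arc.

\medskip\noindent\emph{Step 2: closing the arc.}
The regular directions parallel to neither $b_L$ nor $b_R$ do not lie in a closed
half-plane. So finitely many of them, $p_1,\dots,p_r$, are the successive edge
directions of a convex polygon $\Pi$. We orient $\Pi$ so that its signed area is
positive, and we number the edges so that $\chi(p_1)>0$.

Enlarge $\Pi$ by a factor $R$ and insert the arc in the middle of the side with
direction $p_1$. To close the curve again, change the lengths of two non-parallel
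sides by amounts independent of $R$. The functional $\chi$ increases strictly
along the modified first side. For large $R$ the result is therefore a simple
polygon with positive signed area. It consists of the arc and $r+1$ long straight
sides.

Set $u=0$ on the straight sides, and divide each of them into three edges. Call
the ends of these sides \emph{corners} and the division points \emph{flat nodes}.
At all these nodes $H_i=0$ and $T_i\ne0$. At a flat node $F_i=F_{i+1}$, so
$E_i=0$. At a corner, the adjacent edges have non-parallel regular directions
$p,p'$, and
\[
 E_i=(g(p)-g(p'))\cdot(\ell_it_i+\ell_{i+1}t_{i+1}).
\]
By \eqref{corner} this vanishes for a suitable positive ratio
$\ell_i/\ell_{i+1}$. We choose the first and last edge of each straight side
accordingly, with lengths independent of $R$.

We now have a solution of \eqref{nodal} for $\tau=0$, on a simple polygon, with
$W(X+u)>W(X)$.

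\medskip\noindent\emph{Step 3: passing to $\tau>0$.}
We show that the derivative of $(H,E,C)$ with respect to $(\ell,u)$ is surjective
at this solution. Denote variations by dots, and prescribe
$(\dot H,\dot E,\dot C)$ arbitrarily. We choose $(\dot\ell,\dot u)$ in five
stages, none of which disturbs the equations solved earlier. Components not
mentioned are zero.

(1) At a node with $u_i=0$ we have $\dot H_i=\nu_i\cdot\dot u_i$. We solve these
equations with the component of $\dot u_i$ along $\nu_i$.

(2) Number $e$ as edge $0$, so that the right zigzag consists of the edges
$1,\dots,2M+1$. Keep $\dot\ell_0=0$ and $\dot u_{-1}=\dot u_0=0$, and write
$w=w_R$. For $0\le i<2M$, both $u_i$ and $T_i$ are nonzero multiples of $w$. Let
$\alpha$ be the component of $u_{i+1}$ along $w$. Since
$(F_i-F_{i+1})\cdot w=0$,
\[
 \frac{\partial H_i}{\partial\ell_{i+1}}=-\tfrac12t_{i+1}^\perp\cdot u_i\ne0,\qquad
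 \frac{\partial H_i}{\partial\alpha}=0,\qquad
 \frac{\partial E_i}{\partial\alpha}=-\frac{B(h_{i+1})w\cdot T_i}{\ell_{i+1}}\ne0 .
\]
So we can solve both equations at node $i$ with $\dot\ell_{i+1}$ and
$\dot\alpha$, successively for $i=0,\dots,2M-1$. This is compatible with stage
(1) at node $2M$, because $\nu_{2M}\cdot w=0$. The equation for $\dot E_{2M}$ is
then solved with $\dot\ell_{2M+1}$, since
\[
 \frac{\partial E_{2M}}{\partial\ell_{2M+1}}=(F_{2M}-F_{2M+1})\cdot t_{2M+1}\ne0 .
\]
Indeed, $F_{2M}-F_{2M+1}$ is orthogonal to $w$, and $t_{2M+1}$ is not parallel to
$w$. Also $F_{2M}-F_{2M+1}$ tends to $g(a_R)-g(b_R)\ne0$ as $M\to\infty$, so we
may assume that $M$ was fixed large enough for it to be nonzero. The left zigzag
is treated in the same way, moving away from $e$.

(3) At a flat node on a side with unit direction $t$,
\[
 \dot E_i=B(t)\Bigl(\frac{\dot v_i}{\ell_i}-\frac{\dot v_{i+1}}{\ell_{i+1}}\Bigr)\cdot T_i ,
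\]
which does not involve $\dot\ell$. We solve the two such equations on each side
with the components of $\dot u$ along $t$ at its two flat nodes. Up to positive
row factors, the matrix is a one-dimensional discrete Dirichlet Laplacian, so it
is invertible.

(4) At each corner we solve the equation for $\dot E_i$ with the length of an
adjacent edge on a straight side. The relevant coefficient is nonzero by
\eqref{corner}. To first order, this length enters no other equation except the
one for $\dot C$.

(5) To first order, the lengths of the middle edges of the straight sides enter
only $C$. Their directions span $\R^2$, so we can solve the equation for $\dot C$.

This proves surjectivity. By the implicit function theorem, \eqref{nodal} has a
solution for every small $\tau>0$, and it tends to the one above as $\tau\to0$.
For small $\tau$ the polygon is still simple, and still $W(X+u)>W(X)$.

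Finally, the scheme is invariant under
$(X,u,\mu,\tau)\mapsto(sX,su,\mu/s,s^4\tau)$ for $s>0$. So every $\tau>0$ is
attained. For $\eta=0$, uniqueness follows from Lemma~\ref{lem:step}(b). \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The proof of Theorem~\ref{thmA}(ii) does not use \eqref{R}. Together with
Theorem~\ref{thmC}, it shows that energy stability is equivalent to \eqref{LE}.

(i) With $\sigma=0$ and $p=rn'$, inequality \eqref{LE2} reads
$rQ\le r^2P_k^2/(4\gamma(n))+\gamma(n)$. It holds for all $r\ge0$ if and only if
$Q\le P_k$. This holds for all $n'$ if and only if $k(n)\ge k_0(n)$.

(ii) Take $v_1=-2t_1$ in \eqref{LE}.

(iii) For unit $p$, \eqref{LE} gives
$\gamma(p)-\xi(n)\cdot p\le2\max_n|B(n)|\,(1-n\cdot p)$, which is \eqref{R}. The
converse is Lemma~\ref{lem:scalar}.
\end{proof}

\section{Extension to other anisotropic geometric flows and energies}

\subsection{For the anisotropic curvature flows}

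The second and third flows in \eqref{flows} are discretized by replacing $\A$ with
\[
 \A_1(\mu,\varphi)=(\mu-\bar\mu,\varphi)^h\qquad\text{and}\qquad
 \A_2(\mu,\varphi)=(\mu,\varphi)^h,
\]
respectively.

\begin{theorem}
For $\A_1$, Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} and
Corollary~\ref{cor} hold unchanged. For $\A_2$, Theorem~\ref{thmC} and
Corollary~\ref{cor} hold unchanged, and for admissible $B$ every solution of the
SP-PFEM satisfies
\[
 V^{m+1}-V^m=-\tau(\mu,1)^h,\qquad W^{m+1}+\tau\A_2(\mu,\mu)\le W^m .
\]
The semi-implicit scheme for $\A_2$ is uniquely solvable on every mesh and
satisfies the same energy inequality.
\end{theorem}

\begin{proof}
Section 3 uses only that $\A$ is symmetric and positive semidefinite, with the
constants as its kernel. This is true of $\A_1$. For $\A_2$, the proof of
Lemma~\ref{lem:step} is the same, except that $\varphi=1$ now gives
$\int_\Gamma\hat n\cdot u=-\tau(\mu,1)^h$. In Section 4, $\A$ enters only as a
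smooth term multiplied by $\tau$ and in the final scaling, where $s^4$ becomes
$s^2$.
\end{proof}

\subsection{For non-smooth surface energies}\label{sec:rough}

Now let $\gamma$ be merely positive and continuous, so that cusps and crystalline
energies are included. With $\A$ equal to the surface diffusion form or to
$\A_1$, replace (L1) by the following minimizing movement (compare \cite{JSZ}).
\begin{itemize}
\item[(M1)] Minimize
$J(u,\mu)=W(X+u)+\theta\|\nabla u\|^2+\frac\tau2\A(\mu,\mu)$ over the linear
space $\mathcal Z$ of pairs that satisfy \eqref{sys1} with $\hat n=n$, and
$\int_\Gamma\mu=0$.
\end{itemize}
Where $W$ is differentiable, the optimality condition is
$(\mu n,\omega)^h=DW(X+u)[\omega]+2\theta\int_\Gamma\nabla u:\nabla\omega$, after
a constant is added to $\mu$. This is the implicit counterpart of \eqref{sys2}.

\begin{theorem}\label{thmE}
Let $d\in\{2,3\}$, let $\gamma$ be positive and continuous, and let
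$\theta\ge2q_0\gamma_{\max}$. For all $\tau>0$, problem {\rm(M1)} has a
minimizer, and it is unique if $\gamma$ is convex on $\R^d$. For any minimizer,
{\rm(L2)} is well defined and gives
\[
 V^{m+1}=V^0,\qquad W^{m+1}+\frac\tau2\A(\mu,\mu)\le W^m .
\]
\end{theorem}

\begin{proof}
The quadratic form $\|\nabla u\|^2+\A(\mu,\mu)$ is positive definite on
$\mathcal Z$. Indeed, if it vanishes, then $\mu=0$ and $u$ is constant, and
$\varphi=u\cdot X$ gives $|u|^2V=0$ as in Lemma~\ref{lem:step}(b). Since
$W(X+u)\ge0$ is continuous in $u$, a minimizer exists. It satisfies
$\int_\Gamma n\cdot u=0$ and $J(u,\mu)\le J(0,0)=W$. Lemma~\ref{lem:dil} uses no
smoothness of $\gamma$. It applies with $D=\frac\tau2\A(\mu,\mu)$, and we conclude
by induction as before.

If $\gamma$ is convex, then $\gamma(p)$ is a supremum of linear functions
$\zeta\cdot p$ with $|\zeta|\le\gamma_{\max}$. On each element,
$\zeta\cdot N(X+u)+\frac12\gamma_{\max}|\nabla u|^2$ is an affine function of $u$
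plus a nonnegative quadratic form. Thus
$W(X+u)+\frac12\gamma_{\max}\|\nabla u\|^2$ is convex. Since
$\theta>\frac12\gamma_{\max}$, the functional $J$ is strictly convex on
$\mathcal Z$.
\end{proof}

\section{Conclusions}

The condition $3\gamma(n)\ge\gamma(-n)$ is a true obstruction for planar schemes
built on a positive definite surface energy matrix, and $k\ge k_0$ is the exact
stability criterion for the scheme of Bao and Li. The obstruction disappears once
the increment is stabilized in the tangential direction as well. Exact volume
conservation and unconditional energy dissipation are then available for curves
and surfaces. They cost one linear solve per step if $\gamma\in C^{1,1}$, and one
minimization per step if $\gamma$ is only continuous.

Some matters are not settled here. Theorem~\ref{thmC} is proved for curves only,
and we do not know its analogue for surfaces. Uniqueness for the nonlinear
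SP-PFEM remains open. We give no error estimates and report no computations. A
large $\theta$, which our bounds require for shapes with a large isoperimetric
quotient, can be expected to increase the error in time and to slow the
tangential redistribution of the nodes.

\end{document}
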